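\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\bC}{{\mathbf{C}}}
\newcommand{\bN}{{\mathbf{N}}}
\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\fm}{{\mathfrak{m}}}
\newcommand{\Irr}{{\operatorname{Irr}}}
\newcommand{\Aut}{{\operatorname{Aut}}}
\newcommand{\Out}{{\operatorname{Out}}}
\newcommand{\SL}{{\operatorname{SL}}}
\newcommand{\SU}{{\operatorname{SU}}}
\newcommand{\PSL}{{\operatorname{PSL}}}
\newcommand{\Syl}{{\operatorname{Syl}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{exmp}[thm]{Example}

\begin{document}

\title[A local criterion for defect zero characters]
{A short proof of a local criterion\\ for defect zero characters}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Suppose that a prime $q$ divides the order of a finite group $G$, but not
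the order of any of its $p$-local subgroups. Malle, Navarro and Robinson
showed that $G$ has a $p$-block of defect zero, provided that $G$ is
$p$-solvable or $q$ divides $p-1$. We give a short proof, in which their
construction of characters of almost simple groups is replaced by an
application of Fermat's little theorem. The proof needs only $q<p$ in place
of $q\mid p-1$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Fix a prime $p$. An irreducible complex character $\chi$ of a finite group
$G$ has \emph{$p$-defect zero} when $|G|_p$ divides $\chi(1)$. Feit
\cite[Ch.~IV, Problem~VI]{F} asked which groups possess such a character.
Classical sufficient conditions are due to Brauer and Fowler \cite{BF},
Tsushima \cite{T} and Wada \cite{Wa}, among others. Malle, Navarro and
Robinson \cite{MNR} found one that involves only the orders of the
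\emph{$p$-local subgroups}, that is, of the normalisers $\bN_G(R)$ of the
non-trivial $p$-subgroups $R$ of $G$.

\medskip

The purpose of this note is to give a short proof of their theorem, in the
following stronger form.

\begin{thmA}
 Let $p\ne q$ be prime divisors of the order of a finite group $G$, and
 suppose that every $p$-local subgroup of $G$ has order prime to $q$.
 If $G$ is $p$-solvable, or if $q<p$, then $G$ has a character of $p$-defect
 zero.
\end{thmA}

Since $q\mid p-1$ implies $q<p$, this contains \cite[Thm.~A]{MNR}.

The proof in \cite{MNR} reduces to an almost simple group $G$ with socle $S$.
For $G=S$ it quotes the known existence of defect zero characters in simple
groups. Its main work concerns the case where $p$ divides $|G:S|$. This is
split according to the kind of outer automorphism and the defining
characteristic, and there is a separate case for $p=3$. For field
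automorphisms in non-defining characteristic, Deligne--Lusztig characters
with small inertia groups are constructed from tables of maximal tori, and
four families of small rank are treated apart.

We show that none of these characters is needed, because \emph{the hypothesis
prevents $p$ from dividing $|G:S|$}. The reason is that a field automorphism
of order $p$ centralises an element of order $q$ for each prime divisor $q<p$
of $|S|$, whatever the type and the characteristic.

Like \cite{MNR}, we rely on the Classification of Finite Simple Groups and on
the result for simple groups just mentioned (Theorem~\ref{thm:simple} below).
Beyond this we need only elementary character theory and the standard
description of the orders and automorphisms of the simple groups. The
Classification is not used if $q=2$ or if $G$ is $p$-solvable.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
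\section{Main Results}

We begin with a known criterion (compare Wada \cite{Wa}). It covers both the
theorem of Brauer and Fowler \cite[(5F)]{BF} on involutions and the result of
Tsushima \cite{T} on normal $p'$-subgroups that is used in \cite{MNR}. We
include the short proof.

\begin{lem}   \label{lem:class}
 Let $P\in\Syl_p(G)$, and let $K$ be the conjugacy class of an element
 $x\in G$ with $p\nmid|\bC_G(x)|$. If $u^{-1}v\notin P$ for all distinct
 $u,v\in K$, then $G$ has a character of $p$-defect zero.
\end{lem}

\begin{proof}
For $\chi\in\Irr(G)$, the number $\omega_\chi=|K|\chi(x)/\chi(1)$ is an
algebraic integer. By the class multiplication formula
\cite[Problem~3.9]{I}, the number of pairs $(u,v)\in K\times K$ with
$u^{-1}v=g$ is
$\frac{|K|}{|G|}\sum_\chi\omega_\chi\overline{\chi(x)}\,\overline{\chi(g)}$.
By hypothesis, these numbers add up to $|K|$ as $g$ runs over $P$. Hence
\[
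 |G:P|=\sum_{\chi\in\Irr(G)}\omega_\chi\,\overline{\chi(x)}\,[\chi_P,1_P].
\]
Let $\fm$ be a maximal ideal of the ring of algebraic integers containing
$p$. As $|G:P|\notin\fm$, there is $\chi$ with $\omega_\chi\notin\fm$. Since
$\chi(1)\omega_\chi=|K|\chi(x)$, it follows that
$\chi(1)_p\ge|K|_p=|G|_p$.
\end{proof}

The result on simple groups that we quote is the following; see
\cite[Cor.~2]{GO}. It is due to Michler \cite{Mi} for the groups of Lie type
and to Granville and Ono for the alternating groups.

\begin{thm}   \label{thm:simple}
 If $p\ge5$ is a prime, then every finite non-abelian simple group has a
 character of $p$-defect zero.
\end{thm}

We can now deduce Theorem~A from Theorem~\ref{thm:almost}, a purely
group-theoretic statement that is proved in Section~\ref{sec:almost}. The
passage to an almost simple group is a shortened form of the one in
\cite{MNR}.

\begin{thm}[Theorem A]
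 Let $p\ne q$ be prime divisors of the order of a finite group $G$, and
 suppose that every $p$-local subgroup of $G$ has order prime to $q$.
 If $G$ is $p$-solvable, or if $q<p$, then $G$ has a character of $p$-defect
 zero.
\end{thm}

\begin{proof}
By hypothesis, no element of order $q$ commutes with an element of order $p$.
Let $P\in\Syl_p(G)$ and $N=O_{p'}(G)$.

If $q=2$, then Lemma~\ref{lem:class} applies to any class of involutions.
Indeed, an involution $u$ inverts $u^{-1}v$ for every involution $v$, and it
normalises no non-trivial subgroup of $P$. If $q$ divides $|N|$, then the
lemma applies to the class of any element of order $q$ in $N$, because
$N\cap P=1$. So assume that $q$ is odd and that $q\nmid|N|$.

Every non-trivial $p$-subgroup of $G/N$ has the form $RN/N$ for a
$p$-subgroup $R>1$ of $G$, and its normaliser is $\bN_G(R)N/N$ by the
Frattini argument. Thus $G/N$ satisfies the hypotheses. Its characters of
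$p$-defect zero inflate to such characters of $G$, so we may assume that
$O_{p'}(G)=1$.

Let $S$ be a minimal normal subgroup of $G$, and let $R\in\Syl_p(S)$. Then
$R>1$ and $G=S\bN_G(R)$, so $q\nmid|G:S|$. Therefore $S$ is a direct product
of isomorphic simple groups of order divisible by $pq$. By the first sentence
of the proof, there is only one factor, and the normal subgroup $\bC_G(S)$ is
a $p'$-group, hence trivial. So $G$ is almost simple with socle $S$, and it is
not $p$-solvable. In particular $2<q<p$, and $p\ge5$.

Now Theorem~\ref{thm:almost} gives $p\nmid|G:S|$. By
Theorem~\ref{thm:simple}, there is $\theta\in\Irr(S)$ of degree divisible by
$|S|_p=|G|_p$. Any $\chi\in\Irr(G)$ lying over $\theta$ has degree divisible
by $\theta(1)$, and so has $p$-defect zero.
\end{proof}

In the case $q\mid p-1$ considered in \cite{MNR}, the group $S$ in the last
paragraph is not alternating: the normaliser in $\fA_n$ of the subgroup
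generated by a $p$-cycle has order divisible by $(p-1)/2$, and hence by $q$.
For that case, then, Theorem~\ref{thm:simple} is needed only for the groups
of Lie type and the sporadic groups.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Almost Simple Groups}   \label{sec:almost}

\begin{thm}   \label{thm:almost}
 Let $S\le G\le\Aut(S)$, where $S$ is a finite non-abelian simple group. If a
 prime $p\ge5$ divides $|G:S|$, then every prime divisor $q<p$ of $|S|$
 divides the order of some $p$-local subgroup of $G$.
\end{thm}

The alternating groups, the sporadic groups and the Tits group have
$|\Out(S)|\le4$. So, by the Classification, we may write $S=H/Z(H)$, where
$H=X(r)$ is the universal group of some Lie type $X$, twisted or not, and $r$
is a prime power. We use the following standard facts; see
\cite[Tables~5 and~6]{Atlas} and
\cite[Thms.~2.2.9 and~2.5.12, Prop.~4.9.1]{GLS}.

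\begin{enumerate}
 \item[(a)] The group $\Phi$ of field automorphisms is cyclic and embeds in
  $\Out(S)$ with index $dg$, where $g\mid6$ and $d=|Z(H)|$ is prime to $r$.
  We have $d\le4$, unless $H=\SL_n(r)$ and $d=(n,r-1)$, or $H=\SU_n(r)$ and
  $d=(n,r+1)$.
 \item[(b)] If $\phi\in\Phi$ has prime order $p\ge5$, then $r=s^p$ for some
  prime power $s$, and $\phi$, acting on $H$, centralises a subgroup
  $H_0\cong X(s)$.
 \item[(c)] There are positive integers $m,e_i$ and signs
  $\epsilon_i,a_i\in\{\pm1\}$, depending only on $X$, such that
  $|X(r)|=r^m\prod_i(r^{e_i}-\epsilon_i)^{a_i}$. (An exponent $a_i=-1$ is
  needed only for the factor $r^8+r^4+1=(r^{12}-1)/(r^4-1)$ of
  $|{}^3\!D_4(r)|$.)
\end{enumerate}

The key step is to compare the orders of $H$ and $H_0$. Comparisons of this
kind are familiar from the study of coprime automorphisms; see for instance
\cite{DGMS}.

\begin{lem}   \label{lem:fermat}
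 Let $q<p$ be primes. If $q\nmid s$, then $|X(s^p)|_q=|X(s)|_q$.
\end{lem}

\begin{proof}
Put $y_i=\epsilon_is^{e_i}$. Since $p$ is odd, (c) gives
\[
 \frac{|X(s^p)|}{|X(s)|}
  =s^{(p-1)m}\prod_i\bigl(1+y_i+\dots+y_i^{p-1}\bigr)^{a_i}.
\]
Suppose that $q$ divides $1+y+\dots+y^{p-1}$ for some integer $y$. Then
$y^p\equiv1\pmod q$. As $p\nmid q-1$, Fermat's little theorem yields
$y\equiv1\pmod q$. But then the sum is congruent to $p$ modulo $q$, which is
absurd. So all the factors above are prime to $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:almost}]
Suppose first that $p\nmid d$. By (a), the cyclic group $\Phi$ contains a
Sylow $p$-subgroup of $\Out(S)$. After replacing $G$ by a conjugate in
$\Aut(S)$, we may therefore assume that $G$ contains some $\phi\in\Phi$ of
order $p$. Let $s$ and $H_0$ be as in (b). If $q\nmid s$, then $H_0$ contains
a Sylow $q$-subgroup of $H$ by Lemma~\ref{lem:fermat}, and its image in $S$
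is non-trivial because $q$ divides $|S|$. If $q\mid s$, then $q$ divides
$|H_0|$ but not $|Z(H)|$. In both cases the image of $H_0$ in $S$ has order
divisible by $q$, and it lies in $\bN_G(\langle\phi\rangle)$.

Now suppose that $p\mid d$. Here we use the Weyl group, as in
\cite[Prop.~3.4]{MNR}. By (a), $H$ is $\SL_n(r)$ with $p\mid(n,r-1)$, or
$\SU_n(r)$ with $p\mid(n,r+1)$; in the second case we write matrices with
respect to an orthonormal basis. The diagonal matrices $t\in H$ with $t^p=1$
form a non-central subgroup of order $p^{n-1}$, which is normalised by the
group $\fA_n$ of even permutation matrices. Since $\fA_n\cap Z(H)=1$, some
$p$-local subgroup of $S$ contains a copy of $\fA_n$. Finally, $q$ divides
$|\fA_n|$, because $q<p\le n$ and $n\ge5$.
\end{proof}

This finishes the proof of Theorem~A. Examples with $p=2$ in \cite{MNR} show
that some condition on $q$ is required for groups that are not $p$-solvable.
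The same is true for large $p$.

\begin{exmp}
 Let $p\ge5$, $S=\PSL_2(p^p)$ and $G=S\langle\phi\rangle$, where $\phi$ is a
 field automorphism of order $p$. The Steinberg character is the only
 irreducible character of $S$ of degree divisible by $p$, and it extends to
 $G$. So $G$ has no character of $p$-defect zero (a case of
 \cite[Thm.~3.7]{MNR}).

 Let $q$ be a prime divisor of $(p^p+1)/(p+1)$. Then $q$ divides $|S|$, but
 it divides neither $p^p-1$ nor $p^2-1$. Suppose that an element $x$ of
 order~$q$ normalises a $p$-subgroup $R>1$ of $G$. As $x$ lies in no Borel
 subgroup of $S$, we have $R\cap S=1$. So $R$ centralises $x$, and the
 $S$-class of $x$ is $\phi$-invariant. The preimage of $x$ of order $q$ in
 $\SL_2(p^p)$ then has trace in $\FF_p$, which forces $q\mid p^2-1$, a
 contradiction. Hence all $p$-local subgroups of $G$ have order prime to $q$.
\end{exmp}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
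\end{document}
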